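\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\def\Lip{{\rm Lip}}
\def\TV{{\rm TV}}
\def\dist{{\rm dist}}
\def\diag{{\rm diag}}
\def\calA{\mathcal{A}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calP{\mathcal{P}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the error bounds for\\ quantized spectral super-resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\"unt\"urk and Li showed that a separated atomic measure can be recovered from $M$ beta-quantized Fourier coefficients with an error that is exponentially small in the oversampling ratio $\lambda$. Their argument is a reduction to earlier stability theorems for TV-min, BLASSO and ESPRIT. We give a direct proof that assumes no result on super-resolution or quantization. Its main ingredient is a construction of the dual certificate that can be checked by hand. The encoder, the decoders and the separation condition are unchanged. With $K$ levels for each real and imaginary part, we obtain the error bounds $O((M\lambda)^{1/4}K^{-\lambda/2}+(M\lambda)^{1/2}K^{-\lambda})$ for TV-min/BLASSO and $O(MK^{-\lambda})$ for ESPRIT, which imply the original ones.
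\end{abstract}

\noindent {\bf Keywords:} Beta-quantization, super-resolution, dual certificate, total variation, ESPRIT

\medskip

\noindent {\bf MSC2020:} 94A12, 94A20, 42A15

\section{Introduction}

A digital device can store only finitely many values of each measurement. When there are more measurements than necessary, a {\it noise-shaping quantizer} makes use of the surplus by passing each rounding error on to a later sample, so that the errors nearly cancel during reconstruction. This idea has been developed for band-limited functions (e.g. \cite{DD,G}) and, in the form of {\it beta-quantization}, for finite frames (e.g. \cite{CG1,CG2}).

G\"unt\"urk and Li \cite{GL} brought it to spectral super-resolution. Here the unknown is a measure on $\T:=\R/\Z$,
\[
\mu=\sum_{j=1}^S a_j\delta_{t_j},\qquad a\in\C^S,\qquad T:=\{t_j\}_{j=1}^S,\qquad S\geq 1,
\]
and the measurements are $\calF_M\mu:=(\hat\mu(k))_{0\leq k<M}$, where $\hat\mu(k):=\int e^{-2\pi ikt}\,d\mu(t)$. One assumes that $M=\lambda m$ for an integer {\it oversampling ratio} $\lambda$, and that
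\begin{equation}
\label{eq:class}
\|\mu\|_\TV\leq A
\qquad\text{and}\qquad
|t_j-t_k|_\T\geq \frac{4}{m-1}\quad\text{for } j\neq k.
\end{equation}
The real and imaginary parts of each measurement are quantized to $K$ levels.

Their main result has two parts, whose conclusions are listed in Table \ref{table}. The first \cite[Theorem 3.4]{GL} concerns decoding by TV-min or BLASSO and assumes $m\geq 257$. The second \cite[Theorem 4.4]{GL} concerns ESPRIT. It assumes that $m\geq 8S$ is even, that $|a_j|\geq B>0$ for all $j$, and that
\begin{equation}
\label{eq:old}
(\lambda+1)K^{-\lambda}\leq \frac{B}{3200\,{\rm e}AS^2m^{3/2}}.
\end{equation}

\begin{table}[h]
\centering
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
 & TV-min/BLASSO & ESPRIT\\
\hline
\cite{GL} & $A\big(SM^{3/2}K^{-\lambda}+M^{1/4}\lambda^{5/4}K^{-\lambda/2}\big)$ & $AB^{-1}S^{5/2}M^{3/2}\lambda^{1/2}K^{-\lambda}$\\
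\hline
This paper & $A\big(M^{1/2}\lambda^{1/2}K^{-\lambda}+M^{1/4}\lambda^{1/4}K^{-\lambda/2}\big)$ & $AB^{-1}S^{1/2}MK^{-\lambda}$\\
\hline
\end{tabular}
\caption{Distortion bounds up to universal constants. Since $1\leq\lambda\leq M$, the second row implies the first.}
\label{table}
\end{table}

Most of the difficulty lies in the results that \cite{GL} imports. For convex decoders, these are three local error estimates of Fernandez-Granda \cite{FG} and of Aza\"is, de Castro and Gamboa \cite{ACG}. They rest on the {\it dual certificate} of Cand\`es and Fernandez-Granda \cite{CF1}, a trigonometric polynomial that interpolates prescribed signs on $T$ and has smaller modulus elsewhere. It is built from a kernel and its derivative, as are later variants (e.g. \cite{FG2,HW}). Its analysis in \cite{CF1} involves kernel derivatives up to order three, numerically tabulated bounds, a Schur complement, and a concavity estimate for the modulus. The amplitude estimate of \cite{FG} then needs a second family of polynomials with its own analysis. For ESPRIT, \cite{GL} imports the perturbation theory of Li, Liao and Fannjiang \cite{LLF} and the singular value bound of Moitra \cite{Mo}.

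We prove both parts from first principles. The simplifications are as follows.
\begin{enumerate}[(a)]
\item
We keep the plan of \cite{CF1} and the real-line version of its kernel, but multiply the kernel by affine functions, as in classical Hermite interpolation. Near a node, the interpolant is then a convex combination of the prescribed value and a number of smaller modulus; see \eqref{eq:identity}. This identity replaces the concavity estimate. All tail bounds come from a single series, and no tables or Schur complement are needed.
\item
The same lemma is used a second time, to interpolate the test function in the definition of the distortion. This removes the three local estimates, the second family of polynomials, and the two conversion lemmas \cite[Lemmas 3.2 and 3.3]{GL}. TV-min and BLASSO are handled by one inequality.
\item
For ESPRIT the gain is more modest, since Huang and Liu \cite{HL} recently shortened its analysis by a similarity identity, which we reprove and use in \eqref{eq:similar}. We replace their deterministic subspace lemma \cite[Lemma 2.3]{HL} by one application of the Eckart--Young theorem. We also treat least squares and re-weighting together, which removes \cite[Lemma 4.3]{GL}.
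\end{enumerate}
Part (b) draws on earlier ideas. The passage from a certificate to a second moment bound is standard (e.g. \cite{BO} and \cite[Lemma 2.1]{FG}). Test functions are compared with interpolating polynomials in \cite{CF2,Li}, and transport estimates are derived from certificates in \cite{HSW}.

Section \ref{sec:quan} describes the scheme. Sections \ref{sec:convex} and \ref{sec:subspace} do not depend on each other, and each contains one lemma and one theorem. The result for TV-min/BLASSO is Theorem \ref{thm:convex}, and the one for ESPRIT is Theorem \ref{thm:esprit}.

\section{The quantization method}
\label{sec:quan}

\subsection{Notation}

We write $|t|_\T$ for the distance from $t$ to $\Z$. A set is $\Delta$-separated if its distinct points are at distance at least $\Delta$. For a matrix $Y$, we denote by $\|Y\|$ its spectral norm, by $\sigma_k(Y)$ its $k$-th largest singular value, by $Y^t$ its transpose, and by $Y^\dagger$ its pseudo-inverse. The letter $C$ stands for a universal constant that need not be the same at each occurrence.

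\subsection{Beta-encoding and decoding}
\label{sec:scheme}

The scheme and the calculation in this subsection come from \cite{CG1,CG2,GL}. Fix $A>0$ and integers $K\geq2$, $\lambda\geq1$, $m\geq 5$, and put
\[
M:=\lambda m,\qquad
\beta:=\frac{K(\lambda+1)}{\lambda+2},\qquad
\delta:=\frac{(\lambda+2)A}{K},\qquad
\epsilon:=\sqrt{2m}\,\delta\beta^{1-\lambda}.
\]
The alphabet $\calA$ consists of the numbers whose real and imaginary parts belong to $\delta\{-K+1,-K+3,\dots,K-1\}$. Starting from $u_k:=0$ for $k<0$, the encoder computes
\[
q_k:={\rm round}_\calA\big(\hat\mu(k)+\beta u_{k-m}\big),\qquad
u_k:=\hat\mu(k)+\beta u_{k-m}-q_k,\qquad 0\leq k<M.
\]
The decoder uses the {\it condensed measurements} $\xi\in\C^m$ and the weight $w$ given by
\[
\xi_\ell:=\sum_{k=0}^{\lambda-1}\beta^{-k}q_{mk+\ell}\quad(0\leq \ell<m),
\qquad
w(t):=\sum_{k=0}^{\lambda-1}\beta^{-k}e^{-2\pi imkt}.
\]
It applies a super-resolution algorithm to $\xi$, obtains a measure $\nu$, and returns $\tilde\mu:=w^{-1}\nu$. Throughout, we write $\rho:=w\mu$.

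\begin{lemma}
\label{lem:quan}
We have $1/7\leq|w|\leq4$ and $|w'|\leq24\pi m$. If $\|\mu\|_\TV\leq A$, then
\[
\|\xi-\calF_m\rho\|_2\leq\epsilon\leq {\rm e}A\sqrt{2m}\,(\lambda+1)K^{-\lambda}.
\]
\end{lemma}

\begin{proof}
Since $\beta\geq4/3$, we have $|w|\leq\sum_{k\geq0}(3/4)^k=4$ and $|w'|\leq2\pi m\sum_{k\geq0}k(3/4)^k=24\pi m$. Summing the geometric series gives $|w|\geq(1-\beta^{-\lambda})/(1+\beta^{-1})\geq1/7$.

Every point of $[-K\delta,K\delta]$ is within $\delta$ of a level, and $A+\beta\delta=K\delta$. By induction, the real and imaginary parts of each $u_k$ lie in $[-\delta,\delta]$. The first inequality now follows from the telescoping sum
\[
\hat\rho(\ell)-\xi_\ell
=\sum_{k=0}^{\lambda-1}\beta^{-k}\big(u_{mk+\ell}-\beta u_{m(k-1)+\ell}\big)
=\beta^{1-\lambda}u_{m(\lambda-1)+\ell}.
\]
The second holds because $\delta\beta^{1-\lambda}=A(\lambda+1)K^{-\lambda}\big(1+\frac1{\lambda+1}\big)^\lambda$.
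\end{proof}

\section{Decoding by convex methods}
\label{sec:convex}

\subsection{Preliminaries}

The two convex decoders take $\nu$ to be a minimizer, among bounded discrete measures, of
\begin{align*}
\text{(TV-min)}\qquad &\|\nu\|_\TV\quad\text{subject to}\quad\|\calF_m\nu-\xi\|_2\leq\epsilon,\\
\text{(BLASSO)}\qquad &\epsilon\|\nu\|_\TV+\tfrac12\|\calF_m\nu-\xi\|_2^2.
\end{align*}
Minimizers exist. Indeed, $\{\calF_m\nu:\|\nu\|_\TV\leq1\}$ is the convex hull of the compact set $\{\zeta\calF_m\delta_t:|\zeta|\leq1,\ t\in\T\}$ and is the unit ball of a norm, so both programs reduce to coercive problems in $\C^m$. The distortion is
\[
\calE_\Lip(\mu,\tilde\mu):=\sup\Big\{\Big|\int\varphi\,d(\tilde\mu-\mu)\Big|:\ \|\varphi\|_\infty\leq1,\ |\varphi|_\Lip\leq1\Big\},
\]
where $|\varphi|_\Lip$ is the Lipschitz constant of $\varphi\colon\T\to\C$.

Let $\calP_m$ be the span of the functions $e^{-2\pi ikt}$, $0\leq k<m$. Bernstein's inequality states that $\|p'\|_\infty\leq2\pi (m-1)\|p\|_\infty$ for $p\in\calP_m$. We measure distance to the support by
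\[
h(t):=\min\big(1,\ m\,\dist(t,T)\big).
\]
The following lemma is the heart of the proof.

\begin{lemma}
\label{lem:cert}
Let $m\geq5$ and let $T=\{t_j\}_{j=1}^S$ be $4/(m-1)$-separated. For any $c\in\C^S$ with $\|c\|_\infty\leq1$, there is a $p\in\calP_m$ such that
\[
p(t_j)=c_j\quad\text{for all } j,
\qquad\text{and}\qquad
|p|\leq1-\frac{h^2}{400}\quad\text{on }\T.
\]
\end{lemma}

\begin{proof}
Put $L:=\pi(m-1)/4\geq\pi$, so that $X:=L(T+\Z)\subseteq\R$ is $\pi$-separated. For $L$-periodic complex coefficients $(\alpha_y,\gamma_y)_{y\in X}$, consider
\[
P(x):=\sum_{y\in X}\big(\alpha_y+\gamma_y(x-y)\big)\kappa(x-y),
\qquad
\kappa(x):=\Big(\frac{\sin x}{x}\Big)^4.
\]
Both $\kappa(x)$ and $x\kappa(x)$ are integrable and have angular frequencies in $[-4,4]$. By periodization, $t\mapsto P(Lt)$ is a trigonometric polynomial of degree at most $n:=\lfloor(m-1)/2\rfloor$. Hence
\[
p(t):=e^{-2\pi int}P(Lt)/0.97
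\]
belongs to $\calP_m$. For $y\in L(t_j+\Z)$, set $v_y:=0.97\,e^{2\pi int_j}c_j$. Since $L\geq m/2$, it is enough to achieve
\begin{equation}
\label{eq:goal}
P(y)=v_y\quad(y\in X),
\qquad
|P(x)|\leq0.97-0.01\min\big(1,\dist(x,X)^2\big)\quad(x\in\R).
\end{equation}
We separate the term at $y$ from the others by writing
\[
P(y+x)=(\alpha_y+\gamma_yx)\kappa(x)+E_y(x).
\]

\smallskip\noindent{\it The tails.}
Give the coefficients the norm $\max_y\max(|\alpha_y|,10|\gamma_y|)$, and suppose they lie in the unit ball. Each term of $P$ is a translate of a function
\[
g(x)=\sin^4x\cdot(\alpha x^{-4}+\gamma x^{-3}),
\qquad
|g(x)|\leq\omega(x):=|x|^{-4}+\tfrac1{10}|x|^{-3}.
\]
Since $(\sin^4x)'=\sin2x-\frac12\sin4x$, the first two derivatives of $\sin^4x$ are bounded by $3/2$ and $4$. For $|x|\geq3\pi/4$, the product rule gives
\[
|g'|\leq\Big(\frac32+\frac4{|x|}\Big)\omega\leq3.2\,\omega,
\qquad
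|g''|\leq\Big(4+\frac{12}{|x|}+\frac{20}{x^2}\Big)\omega\leq13\,\omega.
\]
We sum these bounds using $\omega(sx)\leq s^{-4}\omega(x)$ for $0<s\leq1$, and
\[
\tau:=\sum_{k\geq1}\omega(k\pi)=\frac1{90}+\frac{\zeta(3)}{10\pi^3}<\frac1{90}+\frac{1.203}{310}<0.015.
\]
The $k$-th node on either side of $y$ is at distance at least $k\pi$ from $y$, so
\begin{equation}
\label{eq:tail0}
|E_y(0)|\leq2\tau<0.03,\qquad |E_y'(0)|\leq 3.2\cdot2\tau<0.096.
\end{equation}
If $|x|\leq\pi/4$, the distances from $y+x$ to these nodes are at least $k\pi$ on one side and $3k\pi/4$ on the other. As $(1+(4/3)^4)\tau<1/16$, we get
\begin{equation}
\label{eq:tail1}
|E_y(x)|\leq\tfrac1{16},\qquad|E_y''(x)|\leq\tfrac{13}{16}\qquad\text{for }|x|\leq\pi/4.
\end{equation}

\smallskip\noindent{\it The coefficients.}
By \eqref{eq:tail0} and $|v_y|\leq 0.97$, the affine map
\[
(\alpha_y,\gamma_y)_{y\in X}\mapsto\big(v_y-E_y(0),\,-E_y'(0)\big)_{y\in X}
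\]
is a contraction that sends the unit ball into itself. We choose its fixed point. Then $P(y)=v_y$, and
\begin{equation}
\label{eq:identity}
P(y+x)=\kappa(x)v_y+\big(1-\kappa(x)\big)E_y(x)+\kappa(x)\big[E_y(x)-E_y(0)-E_y'(0)x\big].
\end{equation}
It remains to bound $P(y+x)$ when $y$ is a node nearest to $y+x$. Euler's product $\sin x/x=\prod_{k\geq1}(1-x^2/(k\pi)^2)$ shows that
\begin{equation}
\label{eq:euler}
\kappa(x)\leq e^{-2x^2/3}\leq\big(1+\tfrac23x^2\big)^{-1}\qquad\text{for }|x|\leq\pi.
\end{equation}

\smallskip\noindent{\it The case $|x|\leq\pi/4$.}
Here \eqref{eq:euler} gives $x^2\kappa\leq\frac32(1-\kappa)$ and $1-\kappa\geq x^2/3$. By Taylor's formula and \eqref{eq:tail1}, the last term of \eqref{eq:identity} has modulus at most $\frac{13}{32}x^2\kappa\leq\frac{39}{64}(1-\kappa)$. Since $\frac1{16}+\frac{39}{64}<0.7$,
\[
|P(y+x)|\leq0.97\,\kappa+0.7\,(1-\kappa)\leq0.97-0.09\,x^2.
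\]

\smallskip\noindent{\it The case $|x|\geq\pi/4$.}
Any $k+1$ nodes span a length of at least $k\pi$. Among the nodes other than $y$, the $k$-th nearest to $y+x$ is therefore at distance at least $k\pi/2$, and $|E_y(x)|\leq16\tau<0.24$. The term at $y$ has modulus at most $\omega(\pi)<0.015$ if $|x|\geq\pi$. Otherwise, by \eqref{eq:euler}, its modulus is at most
\[
e^{|x|/10-2x^2/3}\leq e^{\pi/40-\pi^2/24}<0.72.
\]
Thus $|P(y+x)|\leq0.96$, and \eqref{eq:goal} is proved.
\end{proof}

\subsection{The error bound for TV-min and BLASSO}

We apply Lemma \ref{lem:cert} twice, first to the signs of $\rho$ and then to a test function.

\begin{theorem}
\label{thm:convex}
Let $A>0$, let $K\geq2$, $\lambda\geq1$, $m\geq5$ be integers, and let $M=\lambda m$. Suppose that the scheme of Section \ref{sec:scheme} is run with TV-min or BLASSO.

For any $\mu$ satisfying \eqref{eq:class}, every output $\tilde\mu$ obeys
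\[
\calE_\Lip(\mu,\tilde\mu)\leq CAM^{1/2}\lambda^{1/2}K^{-\lambda}+CAM^{1/4}\lambda^{1/4}K^{-\lambda/2},
\]
where $C$ is a universal constant.
\end{theorem}

\begin{proof}
Let $\nu=w\tilde\mu$ be the minimizer and put $r:=\|\calF_m\nu-\xi\|_2$. By Lemma \ref{lem:quan}, comparison with $\rho$ gives
\begin{equation}
\label{eq:min}
\|\nu\|_\TV+\frac{r^2}{2\epsilon}\leq\|\rho\|_\TV+\frac\epsilon2.
\end{equation}
For BLASSO this is minimality, and for TV-min it holds term by term. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}
\label{eq:parseval}
\Big|\int p\,d(\nu-\rho)\Big|\leq\|\calF_m(\nu-\rho)\|_2\leq r+\epsilon
\qquad\text{if } p\in\calP_m \text{ and } |p|\leq1.
\end{equation}

First let $p$ be the polynomial of Lemma \ref{lem:cert} that interpolates the conjugate signs of the amplitudes of $\rho$. Then
\[
\|\rho\|_\TV=\int p\,d\rho\leq\|\nu\|_\TV-\frac1{400}\int h^2\,d|\nu|+r+\epsilon.
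\]
Adding \eqref{eq:min} and completing the square, we find
\[
\frac1{400}\int h^2\,d|\nu|+\frac{(r-\epsilon)^2}{2\epsilon}\leq2\epsilon.
\]
Hence $\int h^2\,d|\nu|\leq800\epsilon$ and $r\leq3\epsilon$.

Next let $\|\varphi\|_\infty\leq1$ and $|\varphi|_\Lip\leq1$. By Lemma \ref{lem:quan}, the function $f:=\varphi/(7w)$ satisfies $|f|\leq1$ and $|f|_\Lip\leq Cm$. Now let $p$ be the polynomial of Lemma \ref{lem:cert} that agrees with $f$ on $T$. The difference $f-p$ vanishes on $T$, is bounded by $2$, and is $Cm$-Lipschitz by Bernstein's inequality. Therefore $|f-p|\leq Ch$. Since $\rho$ is supported in $T$,
\[
\frac17\int\varphi\,d(\tilde\mu-\mu)=\int f\,d(\nu-\rho)=\int p\,d(\nu-\rho)+\int(f-p)\,d\nu.
\]
We use \eqref{eq:parseval} on the first term and Cauchy--Schwarz on the second. As $\|\nu\|_\TV\leq4A+\epsilon/2$ by \eqref{eq:min}, this yields
\[
\calE_\Lip(\mu,\tilde\mu)
\leq28\epsilon+C\Big(\|\nu\|_\TV\int h^2\,d|\nu|\Big)^{1/2}
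\leq C\big(\epsilon+\sqrt{A\epsilon}\,\big).
\]
Finally, $\epsilon\leq8A(M\lambda)^{1/2}K^{-\lambda}$ by Lemma \ref{lem:quan}.
\end{proof}

\begin{remark}
The contrast with memoryless rounding is also easy to see. Take $K+1$ equally spaced values $s$ from $-A$ to $A$. All Fourier coefficients of $s\delta_0$ equal $s$. If real and imaginary parts are rounded to $K$ levels by a fixed rule, two of these measures receive the same code, so any decoder has $\calE_\Lip\geq A/K$ on one of them. The lower bounds for arbitrary frames in \cite[Section 7]{GL} are separate results, which we do not revisit.
\end{remark}

\section{Decoding by subspace methods}
\label{sec:subspace}

\subsection{Preliminaries}

Let $\Phi_n=\Phi_n(T):=(e^{-2\pi ikt_j})_{0\leq k<n,\,1\leq j\leq S}$. We need only a crude lower bound for its smallest singular value. The proof is the classical one, by a weight in the manner of Ingham \cite{In} and diagonal dominance (e.g. \cite{KP}).

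\begin{lemma}
\label{lem:ingham}
If $T$ is $2/n$-separated, then $\|\Phi_n c\|_2^2\geq \frac{n}{12}\|c\|_2^2$ for all $c\in\C^S$.
\end{lemma}

\begin{proof}
Let $N:=\lceil n/2\rceil$. The Fej\'er kernel
\[
F(t):=\sum_{|k|<N}\Big(1-\frac{|k|}N\Big)e^{-2\pi ikt}=\frac{\sin^2(N\pi t)}{N\sin^2(\pi t)}
\]
satisfies $F(0)=N$ and $0\leq F(t)\leq1/(4N|t|_\T^2)$. As $T$ is $1/N$-separated, we have $\sum_{\ell\neq j}F(t_j-t_\ell)\leq\frac N2\sum_{k\geq1}k^{-2}\leq\frac56N$ for each $j$. Put $c_j':=c_je^{-2\pi i(N-1)t_j}$. Since $2N-1\leq n$,
\[
\|\Phi_nc\|_2^2
\geq\sum_{|k|<N}\Big(1-\frac{|k|}N\Big)\Big|\sum_jc_j'e^{-2\pi ikt_j}\Big|^2
=\sum_{j,\ell}c_j'\overline{c_\ell'}\,F(t_j-t_\ell)
\geq\frac N6\|c\|_2^2.\qedhere
\]
\end{proof}

We recall ESPRIT \cite{RK,LLF} with the parameters used in \cite{GL}. Let $m=2n$, and for $x\in\C^m$ form the Hankel matrix $H(x):=(x_{j+k})_{0\leq j\leq n,\,0\leq k<n}$. Let the columns of $U$ be $S$ leading left singular vectors of $H(\xi)$. For a matrix with $n+1$ rows, the subscripts $0$ and $1$ select the first and the last $n$ rows. The algorithm computes the eigenvalues $\zeta_j$ of $U_0^\dagger U_1$ and returns
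\[
\nu:=\sum_{j=1}^S\tilde b_j\delta_{\tilde t_j},
\qquad
\tilde t_j:=-\frac{\arg\zeta_j}{2\pi},
\qquad
\tilde b:=\Phi_m(\tilde T)^\dagger\xi,
\]
where $\tilde T:=\{\tilde t_j\}_{j=1}^S$. The Eckart--Young theorem says that $\|(I-UU^*)H(\xi)\|\leq\|H(\xi)-Z\|$ for every $Z$ of rank at most $S$.

The amplitudes of $\tilde\mu$ are $\tilde a_j:=\tilde b_j/w(\tilde t_j)$. With the atoms of $\tilde\mu$ numbered so as to minimize the first term, the distortion is
\[
\calE_{\infty,2}(\mu,\tilde\mu):=\max_j|t_j-\tilde t_j|_\T+\frac{\|a-\tilde a\|_2}{\|a\|_2}.
\]

\subsection{The error bound for ESPRIT}

The hypothesis of the next theorem is weaker than \eqref{eq:old}.

\begin{theorem}
\label{thm:esprit}
Let $0<B\leq A$, let $K\geq2$ and $\lambda\geq1$ be integers, let $m\geq6$ be even, and let $M=\lambda m$. Suppose that
\[
(\lambda+1)K^{-\lambda}\leq\frac{B}{400\,{\rm e}Am}
\]
and that the scheme of Section \ref{sec:scheme} is run with ESPRIT.

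For any $\mu$ with $S$ atoms that satisfies \eqref{eq:class} and $\min_j|a_j|\geq B$, the output $\tilde\mu$ obeys
\[
\calE_{\infty,2}(\mu,\tilde\mu)\leq CAB^{-1}S^{1/2}MK^{-\lambda},
\]
where $C$ is a universal constant.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:ingham}, $\sigma_S(\Phi_n)\geq\sigma:=\sqrt{n/12}$. By Lemma \ref{lem:quan}, the amplitudes $b_j:=w(t_j)a_j$ of $\rho$ have modulus at least $B/7$, and
\begin{equation}
\label{eq:theta}
\theta:=\frac{168\,\epsilon}{B\sqrt n}\leq336\,{\rm e}AB^{-1}(\lambda+1)K^{-\lambda}<\frac1m.
\end{equation}

\smallskip\noindent{\it The subspace.}
The matrix $Z:=H(\calF_m\rho)=\Phi_{n+1}\diag(b)\Phi_n^t$ has rank $S$. An entry of $x$ occurs at most $n$ times in $H(x)$, so $\|H(\xi)-Z\|\leq\sqrt n\,\epsilon$. By Eckart--Young and the triangle inequality, $\|(I-UU^*)Z\|\leq2\sqrt n\,\epsilon$. Since $\diag(b)\Phi_n^t$ has a right inverse of norm at most $7/(B\sigma)$, the matrix $E:=(UU^*-I)\Phi_{n+1}$ satisfies
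\[
\|E\|\leq\frac{14\sqrt n\,\epsilon}{B\sigma}=\theta\sigma.
\]

\smallskip\noindent{\it The support.}
Here we follow \cite[Lemma 2.4 and Appendix A]{HL}. With $R:=U^*\Phi_{n+1}$ and $\Lambda:=\diag(e^{-2\pi it_j})$, we have $UR=\Phi_{n+1}+E$, and so
\[
Y:=U_0R=\Phi_n+E_0,\qquad U_1R=\Phi_n\Lambda+E_1=Y\Lambda+E_1-E_0\Lambda.
\]
As $\sigma_S(Y)\geq\sigma/2$, the square matrix $R$ is invertible, $U_0$ is injective, and $Y^\dagger=R^{-1}U_0^\dagger$. Thus
\begin{equation}
\label{eq:similar}
R^{-1}(U_0^\dagger U_1)R=\Lambda+G,
\qquad G:=Y^\dagger(E_1-E_0\Lambda),
\qquad\|G\|\leq4\theta.
\end{equation}
We conclude by the Bauer--Fike argument \cite{BF}. If $0\leq s\leq1$ and $(\Lambda+sG)x=\zeta x$ with $\|x\|_2=1$, then $\|(\Lambda-\zeta I)x\|_2\leq4\theta$. So $\zeta$ lies in one of the closed discs of radius $4\theta<4/m$ about the points $e^{-2\pi it_j}$. These discs avoid the origin, and they are disjoint because their centers are at least $16/m$ apart. By continuity in $s$, each contains exactly one eigenvalue of $\Lambda+G$. After renumbering,
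\[
|t_j-\tilde t_j|_\T\leq\frac{\arcsin(4\theta)}{2\pi}\leq\theta<\frac1m.
\]
In particular, this numbering is the optimal one, and $\tilde T$ is $2/m$-separated.

\smallskip\noindent{\it The amplitudes.}
Let $\rho':=\sum_ja_jw(\tilde t_j)\delta_{\tilde t_j}$. Then
\[
\big(w(\tilde t_j)(\tilde a_j-a_j)\big)_{j=1}^S=\Phi_m(\tilde T)^\dagger(\xi-\calF_m\rho').
\]
For $0\leq k<m$, the function $w(t)e^{-2\pi ikt}$ is $32\pi m$-Lipschitz, so each entry of $\calF_m(\rho-\rho')$ has modulus at most $32\pi m\theta\|a\|_1$. Lemma \ref{lem:ingham}, applied to $\Phi_m(\tilde T)$, now gives
\[
\|\tilde a-a\|_2
\leq7\sqrt{12}\,\Big(\frac\epsilon{\sqrt m}+32\pi m\theta\|a\|_1\Big)
\leq Cm\theta\sqrt S\,\|a\|_2,
\]
where we used $\epsilon/\sqrt m\leq B\theta\leq\theta\|a\|_1$. Hence $\calE_{\infty,2}(\mu,\tilde\mu)\leq C\sqrt S\,m\theta$, and the theorem follows from \eqref{eq:theta} because $m(\lambda+1)\leq2M$.
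\end{proof}

\end{document}
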